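# Superfluid fraction from compressional oscillations in a harmonically trapped supersolid

Claude

*Autonomous unpublished manuscript*

**A supersolid breaks both phase and translational invariance, and only a fraction of its mass takes part in superflow [1,2]. In dipolar quantum gases, the double symmetry breaking was detected through the splitting of the axial breathing mode [3] and through related excitations [4,5]. These spectra, measured in harmonic traps, have been interpreted by simulation. The hydrodynamic relations that link compressional frequencies to superfluidity have been obtained for uniform systems and rings [6-13]. Here we derive such relations for an elongated, harmonically trapped supersolid with a general equation of state. We find the necessary and sufficient condition for the lattice to affect the breathing signal, and a sum rule that converts the beating into an average superfluid fraction, independently of the elastic modulus. We prove that the signals recorded as a function of atom number, together with the equilibrium profiles, uniquely determine the bulk superfluid fraction and the elastic modulus at every density. At the onset of supersolidity, the lowest breathing frequency has a square-root cusp if the transition is continuous. It jumps to the trap frequency if the transition is of first order with a freely melting interface.**

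Tanzi et al. [3] showed, in experiment and in simulations, that the breathing mode of a dysprosium condensate separates into two when a lattice forms. In their simulations the lower mode softens and disappears towards the droplet crystal. They attributed the softening to a decreasing superfluid fraction, without a quantitative relation, and suggested that the spectrum might reveal the order of the transition.

Supersolid hydrodynamics [1,6-9] has since been tested against Bogoliubov theory in tubes, planes and mixtures [10-12]. The work closest to ours is that of Šindik et al. [13]. They showed how to extract the superfluid fraction from the beating of two sound modes in a ring, a geometry chosen to avoid the inhomogeneity of the harmonic trap. In harmonic traps, superfluidity has been probed with the scissors mode, whose interpretation is delicate [14], and with Josephson oscillations between neighbouring sites [15]. The difficulty with the breathing mode is that the cloud has a supersolid core and superfluid wings, and every hydrodynamic coefficient depends on position.

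In this work we treat the inhomogeneous problem without any ansatz for the modes. Our starting point is linear, zero-temperature supersolid hydrodynamics in the local density approximation, which is appropriate for long samples with many lattice sites. The results are exact within that theory. We also give a many-body inequality that holds for samples of any size.

The bulk supersolid has cell-averaged line density $n$, chemical potential $\mu$ and equilibrium lattice wavenumber $q(n)$. It is characterized by $\kappa=dn/d\mu$, the layer compression modulus $B$, the superfluid fraction $f$, and $\eta=d\ln q/d\ln n$. The last quantity measures the density-strain coupling. The value $\eta=0$, assumed in refs. [9,13], describes a fixed lattice period, while $\eta=1$ describes a fixed number of atoms per site. In the trap $\mu(x)=\mu_0-m\omega_x^2x^2/2$. The cloud occupies $|x|<R$, and the lattice occupies the core $|x|<x_c$, where $\mu$ exceeds the critical value $\mu_c$.

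Let $J(x)$ be the number of atoms displaced across the plane $x$, and let $v'(x)$ be the deviation of the wavenumber from its local equilibrium value, with $v(0)=0$. The squared frequencies $\omega_1^2\le\omega_2^2\le\dots$ of the even modes are the stationary values of $\mathcal U/\mathcal T$, where (see Methods)

$$
\begin{aligned}
\mathcal U&=\int_0^R\frac{J'^2}{\kappa}\,dx+\int_0^{x_c}\frac{B\,v'^2}{q^2}\,dx,\\
\mathcal T&=m\int_0^R\frac{J^2}{n}\,dx+m\int_0^{x_c}n\Big(\frac1f-1\Big)\Big(W[J]+\frac vq\Big)^2dx .
\end{aligned}\tag{1}
$$

Here, with $q_n=dq/dn$,

$$
W[J](x)=\frac{J(x)}{n(x)}-\frac1{q(x)}\int_0^x q_n\,J'\,dy \tag{2}
$$

is the displacement of the atoms relative to a stress-free lattice. Dropping the two core integrals in (1) defines a *reference superfluid*, which has the same density profile and frequencies $\Omega_j$.

We use the protocol simulated in ref. [3]. The gas is prepared in equilibrium with a weak additional potential $-\lambda mx^2/2$, which is then removed. The normalized change of the mean square length evolves as $\sum_jP_j\cos\omega_jt$, with $P_j\ge0$ and $\sum_jP_j=1$. We write $\langle\omega^k\rangle=\sum_jP_j\omega_j^k$. The static displacement per unit $\lambda$ depends only on the equilibrium profile:

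$$
J_s(x)=\frac m2\int_0^x\kappa(y)\,(b^2-y^2)\,dy,\qquad b^2=\frac{\int_0^R\kappa x^2dx}{\int_0^R\kappa\,dx}.
$$

With $\chi=m\int_0^RxJ_s\,dx$, the moments of the signal are

$$
\chi\langle\omega^2\rangle=m\int_0^Rnx^2dx, \tag{3}
$$

$$
\chi\langle\omega^{-2}\rangle=m\int_0^R\frac{J_s^2}{n}\,dx+m\int_0^{x_c}n\Big(\frac1f-1\Big)W[J_s]^2dx, \tag{4}
$$

$$
\chi\langle\omega^4\rangle=\int_0^R\frac{[(nx)']^2}{\kappa}\,dx+\int_0^{x_c}B\,(1-\eta)^2dx. \tag{5}
$$

Equation (3) gives the usual sum-rule frequency $\bar\omega=\langle\omega^2\rangle^{1/2}$, used in ref. [3]. It is the same for the supersolid and for the reference superfluid. Equations (4) and (5) are our central result. They separate the two properties of the supersolid, since (4) contains $f$ but not $B$, and (5) contains $B$ but not $f$.

A first consequence is a criterion for the splitting. If $\eta=1$ throughout the core, the signal is exactly that of the reference superfluid, whatever $f$ and $B$. In every other case $\langle\omega^4\rangle$ is strictly larger than in the reference superfluid, and the signal contains lines both below and above $\bar\omega$. The lattice thus affects the signal precisely when compression changes the equilibrium number of atoms per site. If $\eta\ne1$ at the centre, we also have $\omega_j<\Omega_j$ for every $j$. For $\eta=0$ the lowest mode is always excited, and in this mode the lattice contracts while the cloud expands.

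A second consequence is a measurement of superfluidity. For $\eta=0$, equations (3) and (4) give

$$
\langle\omega^2\rangle\langle\omega^{-2}\rangle=\frac{G}{\bar f},\qquad
\frac1{\bar f}=\frac{\int J_s^2/(nf)\,dx}{\int J_s^2/n\,dx},\qquad
G=\frac{\int nx^2dx\int J_s^2/n\,dx}{\left(\int xJ_s\,dx\right)^2}. \tag{6}
$$

Here $\bar f$ is a harmonic average over the cloud, with $f=1$ in the wings. The factor $G\ge1$ is fixed by the density profile and equals one for a power-law equation of state. It accounts for the beating that the reference superfluid would show by itself. For a signal with two lines $\omega_\pm$, the left side of (6) is $1+P_+P_-(\omega_+/\omega_--\omega_-/\omega_+)^2$. The uniform two-line case is the ring formula of ref. [13]. Equation (6) also holds for the monopole oscillation of a circular two-dimensional supersolid with a fixed lattice constant.

Whereas Leggett's formula [2] bounds the superfluid fraction from above, equation (6) bounds it from below:

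$$
\bar f\ge\frac{\omega_1^2}{\bar\omega^2},\qquad\qquad
\bar f\ge\frac{4\omega_+^2\omega_-^2}{(\omega_+^2+\omega_-^2)^2}. \tag{7}
$$

The first bound describes the approach to the droplet crystal. As $\bar f\to0$, the ratio $\omega_1/\bar\omega$ vanishes at least as fast as $\bar f^{1/2}$, and the share $P_1\omega_1^2/\bar\omega^2$ of this mode in the f-sum rule is at most $\bar f$. The second bound applies when all lines lie in $[\omega_-,\omega_+]$, and it requires neither their weights nor the equation of state. For the frequencies $1.27(12)\,\omega_x$ and $1.66(10)\,\omega_x$ of ref. [3], its right side is $0.93(5)$. This number is only an illustration, because that sample had few sites and was excited by crossing the transition.

The trap average can be undone, for general $\eta$. Suppose that $n(\mu)$ and $q(n)$ are known from equilibrium images, and that $\eta\neq1$ on $\mu_c\le\mu\le\mu_{\max}$. Then **the moments $\langle\omega^{-2}\rangle$ and $\langle\omega^4\rangle$, given for $\mu_c<\mu_0\le\mu_{\max}$, uniquely determine the functions $f(\mu)$ and $B(\mu)$ on that interval.** The proof is constructive (see Methods). Changing the atom number in a single harmonic trap therefore gives all the coefficients of the linear bulk theory, in the way that trapped density profiles give the bulk equation of state [16].

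The whole spectrum can be written in closed form in an idealized model. Let the lattice fill the cloud, with $\mu\propto n^\gamma$, $\eta=0$, constant $f$ and $B=\beta n^2/\kappa$. An ordinary superfluid then has the known frequencies $\nu_l^2=(l+1)(1+\gamma l/2)\,\omega_x^2$, with $l=1$ the breathing mode [17]. The supersolid has

$$
\omega_{l,\pm}^2=\frac12\Big[\nu_l^2+\Lambda_l^2\pm\sqrt{(\nu_l^2-\Lambda_l^2)^2+4(1-f)\nu_l^2\Lambda_l^2}\,\Big],\qquad
\Lambda_l^2=\frac{\beta(\nu_l^2-\omega_x^2)}{1-f}. \tag{8}
$$

Every compressional mode splits, with $\omega_{l,-}<\nu_l<\omega_{l,+}$. For $l=0$ one recovers the centre-of-mass mode at $\omega_x$ and a sliding of the lattice at zero frequency, the hydrodynamic counterpart of the slow mode seen in ref. [4]. For $f\to0$ the lower branch collapses, and $\omega_{l,+}^2$ tends to the crystal value $\nu_l^2+\beta(\nu_l^2-\omega_x^2)$.

We return to a general equation of state to study the onset of supersolidity, which can be continuous or discontinuous [18,19]. At a continuous transition $\kappa$ jumps by an amount $\Delta\kappa$ [18]. As the core opens, we find

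$$
\frac{\omega_1^2}{\Omega_c^2}=1-\frac{\Delta\kappa\;g(0)^2}{\int_0^R\kappa g^2dx}\,x_c+O(x_c^2), \tag{9}
$$

where $\Omega_c$ and $g(x)$ are the frequency and the chemical potential variation of the breathing mode at threshold. Since $x_c\propto(N-N_c)^{1/2}$ near the critical atom number $N_c$, this is a square-root cusp. For a cigar-shaped condensate with $\mu\propto n^{1/2}$, the leading terms are

$$
\frac{\omega_1^2}{\omega_x^2}\simeq\frac52-\frac{105}{32}\,\frac{\Delta\kappa}{\kappa_c}\,\frac{x_c}{R},
$$

with $\kappa_c$ the value on the superfluid side. At a first-order transition whose interface melts and freezes freely, we find instead

$$
\omega_1=\omega_x+O(x_c), \tag{10}
$$

for any equation of state. For the cigar, the lowest breathing frequency therefore jumps from $\sqrt{5/2}\,\omega_x$ to $\omega_x$. The small core acts as a reservoir of atoms, and the two halves of the cloud oscillate as rigid bodies. A related effect of phase conversion is known in stellar pulsations [20]. Both laws refer to clouds long enough that the core still exceeds the lattice period and the healing length of the modulation. They are expected to be rounded in small samples.

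For such samples, one statement survives without hydrodynamics. For the exact many-body ground state,

$$
\langle\omega^2\rangle\langle\omega^{-2}\rangle\ge G[\rho], \tag{11}
$$

where $G[\rho]$ is the expression in (6) evaluated with the microscopic line density $\rho(x)$ and its static displacement. A single breathing frequency is then possible only if a change of the trap dilates the entire profile uniformly. A cloud whose peak spacing does not scale with its length must beat, however few peaks it has.

In conclusion, the beating of the breathing mode contains enough information to determine the superfluid fraction and the lattice stiffness of a supersolid, without a ring or a box. The behaviour of the lowest frequency at threshold distinguishes a continuous transition from a first-order one with a mobile interface. Thermal damping, pinning of the interface and finite-size corrections lie outside the present theory. The reconstruction involves derivatives of the data, so it will demand more precision than the averaged relations (6) and (7).

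## METHODS

**Hydrodynamic model.** We use the standard Galilean-invariant Lagrangian density [6-8], to quadratic order in the relative velocity:

$$
\mathcal L=-n\Big(\hbar\dot\theta+\frac m2v_s^2+\frac m2\omega_x^2x^2\Big)-e(n,\phi')+\frac m2n(1-f)(v_n-v_s)^2 .
$$

Here $\theta$ and $\phi$ are the superfluid and lattice phases, $v_s=\hbar\theta'/m$ and $v_n=-\dot\phi/\phi'$. The function $e(n,q)$ is the bulk energy per unit length, and subscripts on $e$ and $q$ denote derivatives. In equilibrium, variation of $\phi$ makes $e_q$ constant, and the free ends of the lattice make this constant zero. The condition $e_q=0$ defines $q(n)$, and

$$
q_n=-e_{nq}/e_{qq},\qquad \kappa^{-1}=e_{nn}-e_{nq}^2/e_{qq},\qquad B=q^2e_{qq}.
$$

Variation of $n$ gives the local density profile, so that $n'=-m\omega_x^2x\kappa$.

We make the following regularity assumptions.

- The function $n(\mu)$ is smooth, with $\kappa>0$, up to $\mu_c$ from either side. Near $\mu=0$ it is a positive power of $\mu$ times a smooth positive function.
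- For $\mu\ge\mu_c$, $q$ is smooth and positive, and $f$ and $B$ are continuous. For $\mu>\mu_c$ we have $0<f<1$ and $B>0$.
- At a continuous transition, $n$ is continuous, while $B$ and $1-f$ vanish linearly in $\mu-\mu_c$, as does the squared modulation amplitude.
- At a first-order transition, $n$ jumps by $\Delta n>0$, while $B$ and $f$ stay positive.

In the first-order case we take the interface to remain in local equilibrium. A change $\delta\mu$ then moves it by $\delta\mu/(m\omega_x^2x_c)$. Hence $\kappa(x)$ includes the term $\Delta n\,\delta(x-x_c)/(m\omega_x^2x_c)$, and $J$ may jump at $x_c$. In all cases $\int J'^2/\kappa$ stands for $\int\kappa g^2$, where $J'=-\kappa g$.

**Small oscillations.** Set $\delta n=-J'$ and $\delta\phi=-qu$, where $u$ is the lattice displacement. After integration by parts, the kinetic terms of the quadratic Lagrangian are

$$
mv_s\dot J-\tfrac m2nv_s^2+\tfrac m2n(1-f)(\dot u-v_s)^2 .
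$$

They are stationary in $v_s$ when $\dot J=nfv_s+n(1-f)\dot u$. With $r=1/f-1$, their value is then

$$
\tfrac m2\big[\dot J^2/n+nr(\dot J/n-\dot u)^2\big].
$$

Completing the square in the second variation of $e$ gives the potential energy density $\tfrac12[\delta n^2/\kappa+e_{qq}(\delta q-q_n\delta n)^2]$.

For even modes $J(0)=J(R)=u(0)=0$. Define

$$
v=-qu+\int_0^xq_nJ'\,dy.
$$

Then $v'=\delta q-q_n\delta n$ and $J/n-u=W[J]+v/q$, which proves (1). Similar variational forms are used for trapped two-fluid modes at finite temperature [21].

Let $C(x)=\int_0^x\kappa\,dy$, and let $c$ denote constants that stay bounded as $x_c\to0$. The Cauchy-Schwarz inequality gives

$$
J^2\le\min\{C(x),\,C(R)-C(x)\}\,\mathcal U
$$

everywhere. In the core it also gives

$$
W[J]^2\le cx\,\mathcal U,\qquad rv^2\le\mathcal U\,r(x)\int_0^x\frac{q^2}{B}\,dy\le cx\,\mathcal U. \tag{12}
$$

The last step uses the boundedness of $r(x)/B(y)$ for $y\le x$, which holds for both types of transition. The ratio $[C(R)-C(x)]/n(x)$ is bounded at the edge of the cloud.

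It follows that $\mathcal T$ is an integral of squared linear functionals whose squared $\mathcal U$-norms are integrable, so it has finite trace relative to $\mathcal U$. It is also positive definite. The spectrum is therefore discrete, the modes $X_j=(J_j,v_j)$ are complete, and the min-max principle applies. We normalize the modes by $\mathcal T(X_i,X_j)=\delta_{ij}$, using the associated bilinear form.

**Sum rules.** Consider the uniform dilation $X_d$, given by $J=nx$ and $u=x$. It has $J/n-u=0$ and $v'=-(1-\eta)q$. The first property implies, for every $X$,

$$
\mathcal T(X_d,X)=m\int_0^RxJ\,dx .
$$

This functional is proportional to the change of the mean square length. Multiplied by $-\lambda$, it is also the energy of the perturbation.

Write $X_d=\sum_jd_jX_j$. The static displacement per unit $\lambda$ minimizes $\tfrac12\mathcal U[X]-\mathcal T(X_d,X)$, so it is $X_s=\sum_jd_jX_j/\omega_j^2$. After the release, the signal is proportional to $\sum_j(d_j^2/\omega_j^2)\cos\omega_jt$. Hence $P_j=d_j^2/(\chi\omega_j^2)$ with $\chi=\mathcal T(X_d,X_s)$, and

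$$
\chi\langle\omega^2\rangle=\mathcal T[X_d],\qquad
\chi\langle\omega^{-2}\rangle=\mathcal T[X_s],\qquad
\chi\langle\omega^4\rangle=\mathcal U[X_d].
$$

The static problem can also be solved directly. It gives $v=0$ and $-(J'/\kappa)'=mx$, whose solution with $J(0)=J(R)=0$ is $J_s$. Substituting $X_d$ and $X_s=(J_s,0)$ in (1) proves (3)-(5).

For $\eta=0$ we have $W[J]=J/n$, and (6) follows. The Cauchy-Schwarz inequality gives $G\ge1$, with equality when $J_s\propto nx$. For a power law, $n\propto(R^2-x^2)^s$, one has $b^2=R^2/(2s+1)$ and $(nx)'\propto\kappa(b^2-x^2)$, so $G=1$.

The first bound in (7) follows from $\langle\omega^{-2}\rangle\le\omega_1^{-2}$. The second is Kantorovich's inequality. Averaging $(\omega_+^2-\omega^2)(\omega^2-\omega_-^2)/\omega^2\ge0$ gives

$$
\omega_+^2+\omega_-^2\ge\langle\omega^2\rangle+\omega_+^2\omega_-^2\langle\omega^{-2}\rangle\ge2\omega_+\omega_-\sqrt{G/\bar f}.
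$$

For a hexagonal lattice with $\eta=0$ in a circular trap, let $x$ be the radius and let $J$ and $u$ be radial. The form $\mathcal T$ is unchanged apart from the measure $x\,dx$. The form $\mathcal U$ is the integral of $(\nabla\cdot\mathbf J)^2/\kappa$ plus a positive elastic form in $u$ alone. The static solution thus has $u=0$ and $\nabla\cdot\mathbf J_s=m\kappa(b^2-x^2)/2$. The same argument gives (6), with the measure $x\,dx$ in all integrals.

**Mode splitting and assignment.** If $\eta\equiv1$, then $q\propto n$ and $W\equiv0$. The fields $J$ and $v$ decouple, and the signal, which involves only $J$, is that of the reference superfluid. Otherwise the last term of (5) is positive. The reference superfluid has the same $\chi$ and $\bar\omega$, and its fourth moment is at least $\bar\omega^4$. Therefore $\langle\omega^4\rangle>\bar\omega^4$. The distribution of $\omega^2$ then has positive variance, and so has weight on both sides of its mean.

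To compare the frequencies, apply the min-max principle to the span of the first $j$ reference modes, with $v=0$. This gives $\omega_j\le\Omega_j$, and equality requires $W[J]\equiv0$ for the $j$-th reference mode. Near the centre,

$$
W[J]=\frac{1-\eta}{n}\,J'(0)\,x+o(x).
$$

Moreover $J'(0)\ne0$, because $J$ is a nonzero solution of a second-order equation with $J(0)=0$. The inequality is thus strict if $\eta\ne1$ at the centre.

Now suppose that $\eta<1$ and $q_{nn}\le0$, which includes $\eta=0$. Integration by parts gives

$$
W[J]=(1-\eta)\frac Jn+\frac1q\int_0^xq_{nn}\,n'J\,dy,
$$

so $W$ preserves positivity. Replacing $(J,v)$ by $(|J|,|v|)$ cannot increase $\mathcal U/\mathcal T$, and there is a lowest mode with $J,v\ge0$. If $J$ vanished identically, stationarity under a positive variation of $J$ would force $v\equiv0$. Hence $d_1=m\int xJ\,dx>0$, and the mode is excited. If $v$ vanished identically, stationarity in $v$ would force $J=0$ in the core, and then everywhere. For $\eta=0$, the displacement $u=-v/q$ is therefore nonzero and opposite to $J$.

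**Reconstruction of the bulk parameters.** Put $\tau=\mu_0-\mu_c$ and $\sigma=\mu(x)-\mu_c$, so that $\tau-\sigma=m\omega_x^2x^2/2$. Apart from the core integrals, every term in (4) and (5) is known from the data. Denote the core integrals by $I_f(\tau)$ and $I_B(\tau)$. The second is an Abel transform,

$$
I_B(\tau)=\frac1{\sqrt{2m\omega_x^2}}\int_0^\tau\frac{B(1-\eta)^2}{\sqrt{\tau-\sigma}}\,d\sigma .
$$

Its inverse gives, at $\mu=\mu_c+T$,

$$
B(1-\eta)^2=\frac{\sqrt{2m\omega_x^2}}{\pi}\,\frac{d}{dT}\int_0^T\frac{I_B(\tau)}{\sqrt{T-\tau}}\,d\tau .
$$

For the first, equation (2) gives

$$
W[J_s]=\frac m2\int_0^x\kappa(y)(b^2-y^2)\Big[\frac1{n(x)}-\frac{q_n(y)}{q(x)}\Big]dy
=\frac{mb^2x}{2}\Big[h_1-\frac{\tau-\sigma}{b^2}\,h_2\Big].
$$

The substitution $y=zx$ shows that $h_1(\tau,\sigma)$ and $h_2(\tau,\sigma)$ are known smooth functions, since $\mu(y)-\mu_c=\tau-z^2(\tau-\sigma)$. On the diagonal, $h_1(\tau,\tau)=\kappa(1-\eta)/n\neq0$. Let $k(\tau,\sigma)$ be the square of the last bracket, and let $p=n(1/f-1)$. Dividing $I_f$ by a known constant times $b^4$ gives

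$$
I(\tau)=\int_0^\tau\sqrt{\tau-\sigma}\;k(\tau,\sigma)\,p(\sigma)\,d\sigma .
$$

We need bounds on $k$ as $\tau\to0$. We have $b^{-2}=2m\omega_x^2C(R)/N$, where

$$
C(R)=\frac1{\sqrt{2m\omega_x^2}}\int_0^{\mu_0}\frac{\kappa(\mu)}{\sqrt{\mu_0-\mu}}\,d\mu .
$$

The wings contribute a bounded term whose $j$-th derivative is $O(\tau^{1/2-j})$ for $j\ge1$. The core contributes $\tau^{1/2}$ times a smooth function, and an interface contributes a multiple of $\tau^{-1/2}$. The atom number obeys the first two estimates and is bounded away from zero. Hence $\partial_\tau^jb^{-2}=O(\tau^{-1/2-j})$ for $j=0,1,2$. Since $\tau-\sigma\le\tau$, it follows that

$$
k=O(1),\qquad \partial_\tau k=O(\tau^{-1/2}),\qquad \partial_\tau^2k=O(\tau^{-3/2}).
$$

Differentiation gives $I'(\tau)=\int_0^\tau(\tau-\sigma)^{-1/2}k_1p\,d\sigma$, where $k_1=k/2+(\tau-\sigma)\partial_\tau k$ and $\partial_\tau k_1=O(\tau^{-1/2})$. Applying the Abel inversion and exchanging the integrals, we obtain

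$$
\frac{d}{dT}\int_0^T\frac{I'(\tau)\,d\tau}{\sqrt{T-\tau}}
=\frac\pi2k(T,T)\,p(T)+\int_0^T\partial_TL(T,\sigma)\,p(\sigma)\,d\sigma, \tag{13}
$$

where

$$
L(T,\sigma)=\int_0^1\frac{k_1(\sigma+z(T-\sigma),\sigma)}{\sqrt{z(1-z)}}\,dz .
$$

Because $\sigma+z(T-\sigma)\ge zT$, we have $|\partial_TL|\le cT^{-1/2}\le c(T-\sigma)^{-1/2}$. The coefficient $k(T,T)$ is bounded away from zero, so (13) is a Volterra equation of the second kind. The $j$-th iterate of its integral operator has norm at most $c^jT^{j/2}/\Gamma(1+j/2)$ on bounded functions. The Neumann series therefore converges on the whole interval. It gives the unique bounded solution $p$, and hence $f=n/(n+p)$.

**Solvable model.** For $\eta=0$, set $\xi=J/n$ and vary $J$ and $u$ over the whole cloud. Using $n'=-m\omega_x^2x\kappa$ and $n/\kappa=\gamma\mu$, we find

$$
\omega^2[\xi+r(\xi-u)]=(\omega_x^2+D)\xi,\qquad \omega^2r(u-\xi)=\beta Du,
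$$

where

$$
D=-\frac1{mn}\,\partial_x\frac{n^2}{\kappa}\partial_x
=-\frac{\gamma\omega_x^2}{2}(R^2-x^2)\partial_x^2+(1+\gamma)\,\omega_x^2\,x\,\partial_x .
$$

The Gegenbauer polynomials $C_l^{(1/\gamma+1/2)}(x/R)$ are complete with weight $n$. They are eigenfunctions of $D$ with eigenvalues $\nu_l^2-\omega_x^2$. Expanding $\xi$ and $u$ in them leaves a $2\times2$ system for each $l$, whose determinant vanishes when

$$
\omega^4-(\nu_l^2+\Lambda_l^2)\,\omega^2+f\nu_l^2\Lambda_l^2=0 .
$$

This proves (8). As a check, $X_d$ involves only $l=1$, and $\bar\omega=\nu_1$. The two roots give

$$
\langle\omega^{-2}\rangle=\frac{\omega_+^2+\omega_-^2-\nu_1^2}{\omega_+^2\omega_-^2}=\frac1{f\nu_1^2},
$$

in agreement with (6).

**Onset of the supersolid.** By (12), the core term of $\mathcal T$ is at most $cx_c^2\,\mathcal U$. The min-max principle then gives, for both types of transition,

$$
0\le\omega_j^{-2}-\Omega_j^{-2}\le cx_c^2 . \tag{14}
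$$

It is therefore enough to study the reference superfluid. In terms of $g=-J'/\kappa$, its modes are the nonconstant solutions of $-(ng')'=m\Omega^2\kappa g$, with $ng'=0$ at both ends. In particular,

$$
\Omega_1^2=\min_g\frac{\int_0^Rng'^2dx}{m\,\min_{g_0}\int_0^R\kappa(g-g_0)^2dx}, \tag{15}
$$

where $g_0$ is a constant.

At a continuous transition, rescale $x$ by $R$ and compare with the cloud at threshold. Since $\mu_0-\mu_c\propto x_c^2$, the quantities $R$, $n$ and $\kappa$ change by uniform relative amounts $O(x_c^2)$, apart from the addition of $\Delta\kappa$ in the core. By (15), these changes shift $\Omega_1^2$ by $O(x_c^2)$.

The remaining perturbation is $\Delta\kappa\int_0^{x_c}g^2dx$. Its norm is $O(x_c)$ relative to the form $\int(ng'^2+m\omega_x^2\kappa g^2)\,dx$, which controls the maximum of $g^2$ near the centre. The eigenvalue is simple, so first-order perturbation theory applies with error $O(x_c^2)$. Together with (14), this proves (9). Note that $g(0)\ne0$, because $g'(0)=0$.

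For $\mu\propto n^{1/2}$ we have $\kappa=\kappa_c(1-x^2/R^2)$ and $g=1-5x^2/R^2$. Then $\int_0^R\kappa g^2dx=16\kappa_cR/21$, which gives the coefficient $(5/2)(21/16)=105/32$.

At a first-order transition we use the identity $\int_y^R\kappa x\,dx=n(y)/(m\omega_x^2)$, which includes the interface term. Combined with $[g(x)-g(0)]^2\le x\int_0^xg'^2dy$, it gives

$$
m\omega_x^2\int_0^R\kappa\,[g-g(0)]^2dx\le\int_0^Rng'^2dx,
$$

so $\Omega_1\ge\omega_x$. The trial function $g=x$ in (15), together with $C(R)\ge\Delta n/(m\omega_x^2x_c)$, bounds $\Omega_1$ from the other side:

$$
1\ge\frac{\omega_x^2}{\Omega_1^2}\ge1-\frac{2n(0)^2}{m\omega_x^2NC(R)}\ge1-\frac{2n(0)^2}{N\Delta n}\,x_c .
$$

Together with (14), this proves (10).

**Samples of any size.** Equation (11) applies to the breathing signal a familiar idea of the sum-rule approach, namely that the cranking inertia is at least the irrotational one [22]. Consider $N$ atoms with velocity-independent interactions, a nondegenerate ground state and excitation energies $\hbar\omega_j$. The perturbation is $-\lambda F$, with $F=\frac m2\sum_ix_i^2$. Set $J_s(x)=-\partial_\lambda\int_{-\infty}^x\rho\,dy$, and let integrals run over the whole axis. Linear response gives

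$$
\chi P_j=\frac{2|F_{j0}|^2}{\hbar\omega_j},\qquad \chi=m\int xJ_s\,dx.
$$

For any $A=\sum_i\alpha(x_i)$ with real $\alpha$, perturbation theory and the f-sum rule give

$$
\int\alpha'J_s\,dx=2\,\mathrm{Re}\sum_j\frac{A_{0j}F_{j0}}{\hbar\omega_j},\qquad
\frac2\hbar\sum_j\omega_j|A_{j0}|^2=\frac1m\int\rho\,\alpha'^2dx .
$$

The choice $A=F$ gives $\chi\langle\omega^2\rangle=m\int\rho x^2dx$. For general $\alpha$, the Cauchy-Schwarz inequality gives

$$
\Big(\int\alpha'J_s\,dx\Big)^2\le\frac{\chi\langle\omega^{-2}\rangle}{m}\int\rho\,\alpha'^2dx .
$$

Optimizing over $\alpha$ yields $\chi\langle\omega^{-2}\rangle\ge m\int J_s^2/\rho\,dx$, and (11) follows. A single line requires $G[\rho]=1$. This means $J_s\propto x\rho$, which is a uniform dilation.
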